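\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale=0.77]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

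\begin{document}

\title{Uniqueness and Limiting Absorption for Scattering from Locally Perturbed Periodic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-harmonic scattering from locally perturbed periodic Lipschitz surfaces, in particular from bi-periodic surfaces in $\R^3$. The perturbation may be large and the surface may carry guided waves. We prove that there are no bound states at any positive wave number. For all wave numbers outside a discrete set we establish the limiting absorption principle and characterize the limit by a radiation condition on its Bloch transform. Moreover, the problem is well-posed in the weighted space $H^1_r$, $|r|<1$, if and only if all quasiperiodic problems for the unperturbed surface are uniquely solvable. Examples show that neither the exceptional set nor the restrictions on the weights can be removed.
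\end{abstract}

\section{Introduction}

We consider the Helmholtz equation above a periodic surface that has been modified in a bounded region. Such a surface models a grating with a defect. It may carry guided waves, which travel along it without radiating, and then the usual upward radiation condition does not single out the physical solution. Our main interest is in bi-periodic surfaces in $\R^3$, but the arguments work in every dimension.

Lechleiter~\cite{Lechl} reduced this problem by the Bloch transform to a coupled family of quasiperiodic problems. The final theorem of that paper gives unique solvability in $H^1$ under two hypotheses: every unperturbed quasiperiodic problem is uniquely solvable, and the perturbation is small. For Dirichlet surfaces that are graphs, well-posedness in $H^1_r$, $|r|<1$, follows from the rough surface theory of Chandler-Wilde and Elschner~\cite{CWE}. In the presence of guided waves, limiting absorption principles and radiation conditions have been developed in two dimensions~\cite{KL,Furuya,Kirsch,HK}. There, the absence of bound states of the perturbed structure is assumed, as in~\cite{Kirsch}, or deduced from additional conditions. In three dimensions, Hu, Kirsch, and Zhong~\cite{HKZ} treat plane waves incident on an unperturbed layer, for which the quasiperiodicity is fixed, and point out that the existing method does not reach compactly supported sources in bi-periodic media. Watanabe~\cite{Wat1,Wat2} recently proved uniqueness and limiting absorption at all positive energies for arbitrary $C^2$ local perturbations of a \emph{flat} half-space with constant impedance.

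We remove both hypotheses of~\cite{Lechl}. Our main result, Theorem~\ref{th:main}, holds for every periodic Lipschitz surface with Dirichlet, Neumann, passive impedance, or mixed boundary conditions, possibly covered by a periodic layer, and for every local perturbation of it. It has three parts. First, at every wave number $k>0$ the homogeneous problem has only the trivial solution in $H^1_r$ for $r\ge-1/2$. In particular, there are no bound states. Second, if $k$ lies outside a discrete set that depends only on the unperturbed structure, then every source with weight $r>1/2$ generates exactly one outgoing solution, and this solution is the limit of vanishing absorption. Nothing is assumed about the dispersion relation: branches may cross, be embedded in the continuum, or end at Rayleigh anomalies. Third, the problem is well-posed in $H^1_r$, $|r|<1$, exactly when the first hypothesis of~\cite{Lechl} holds, whatever the size of the perturbation.

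Example~\ref{ex:saddle} shows that the limiting absorption principle can fail at an exceptional wave number, so it cannot be extended to all $k>0$. We do not claim that it fails at every wave number we exclude; the results of~\cite{Kirsch,Wat2} cover some of these in their settings. Nor do we derive pointwise far field expansions.

Several ideas come from earlier work. Excluding trapped modes by analytic continuation from propagating to evanescent components is due, for stratified media, to Weder~\cite{Weder} and Hazard~\cite{Hazard}. Analyticity in the quasiperiodicity underlies the absolute continuity results of Filonov and Klopp~\cite{FK} and Frank~\cite{Frank} for unperturbed, partially periodic operators. G\'erard~\cite{Gerard} and G\'erard and Nier~\cite{GN} defined thresholds by stratifying the dispersion relation of operators whose fibers have discrete spectrum; for complex deformations of the quasiperiodicity see also~\cite{Zhang}. Radiation conditions in terms of wave front sets go back to Melrose~\cite{Melrose}, and the compactness argument in the last section follows Eidus~\cite{Eidus}. What is specific to the present problem is that the quasiperiodic operators are not self-adjoint and have square-root singularities, which may meet the set where they fail to be invertible. Lemmas~\ref{le:cont} and~\ref{le:shift} and Theorem~\ref{th:discrete} deal with this.

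Section~\ref{se:setting} formulates the problem and its Bloch transform. Section~\ref{se:cont} continues solutions across Rayleigh anomalies, and Section~\ref{se:modes} shows that the exceptional wave numbers are discrete. Section~\ref{se:per} proves the limiting absorption principle for periodic surfaces. Section~\ref{se:pert} treats local perturbations and ends with the examples.

\textit{Notation:} Points of $\R^d$, $d=n+1\ge2$, are written $x=(\tx,x_d)$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. Duality pairings $\langle\cdot,\cdot\rangle$ are antilinear in the second argument, and $\mathcal L(X,Y)$ is the space of bounded operators. The square root is holomorphic off the negative imaginary half-axis and positive on $(0,\infty)$. The constants $C$ and $c$ are positive and generic.

\section{The Scattering Problem and its Bloch Transform}\label{se:setting}

Fix an invertible matrix $\Lambda\in\R^{n\times n}$. Periodicity refers to translations of $\tx$ by $\Lambda\Z^n$. We set $W=\Lambda(-1/2,1/2]^n$, $\LL=2\pi\Lambda^{-\top}\Z^n$, and $\T=\R^n/\LL$. A \emph{structure} consists of
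\begin{itemize}
\item a connected Lipschitz domain $\Omega$ with $\{x_d\ge H_0\}\subset\Omega\subset\{x_d>0\}$;
\item a closed, possibly empty, subset $\Gamma_D$ of $\Gamma=\partial\Omega$;
\item a coefficient $\theta\in L^\infty(\Gamma)$ with $\Im\theta\le0$;
\item a real $q\in L^\infty(\Omega)$ with $\operatorname{ess\,inf}q>0$ and $q=1$ for $x_d>H_0$.
\end{itemize}
Bi-Lipschitz boundary charts suffice. Throughout, we fix a periodic structure and a second structure, marked by $\sharp$, that agrees with it outside a compact subset of $\{x_d<H_0\}$. The perturbation may thus deform the surface, add obstacles, and change the coefficients or the type of boundary condition. The setting of~\cite{Lechl} has $n=2$, $q=1$, and $\Gamma_D=\emptyset$.

We consider the equation $\Delta u+k^2qu=0$ with $u=0$ on $\Gamma_D$ and $\partial_\nu u-\theta u=0$ on $\Gamma\setminus\Gamma_D$, driven by volume or boundary sources. The normal $\nu$ points into $\Omega$. Fix $H>H_0$, and let $\Omega_H=\Omega\cap\{x_d<H\}$ and $\Gamma_H=\{x_d=H\}$. We write $\hat u$ for the unitary Fourier transform of $u|_{\Gamma_H}$. Above $\Gamma_H$ we impose the angular spectrum representation, in which $\hat u(\xi)$ is multiplied by $e^{\i\beta(\xi,z)(x_d-H)}$, with $\beta(\xi,z)=\sqrt{z-\xi\cdot\xi}$ and $z=k^2$. Allowing $\Im z\ge0$, we arrive at the form
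\[
a_z(u,\psi)=\int_{\Omega_H}\big[\nabla u\cdot\nabla\bar\psi-zqu\bar\psi\big]\dd x+\int_\Gamma\theta u\bar\psi\dd S-\i\int_{\R^n}\beta(\xi,z)\,\hat u\,\overline{\hat\psi}\dd\xi .
\]
Let $X_0$ be the closure of $C_0^\infty(\R^d\setminus\Gamma_D)$ in $H^1(\Omega_H)$, let $X_r=\{u:\langle\tx\rangle^ru\in X_0\}$, and let $Y_r$ be the antidual of $X_{-r}$. Thus $X_r=H^1_r(\Omega_H)$ if $\Gamma_D=\emptyset$, and $Y_r$ contains the sources in $L^2_r(\Omega_H)$ and $H^{-1/2}_r(\Gamma)$. The form defines $L(z):X_0\to Y_0$. In the same way we obtain $X_r^\sharp$, $Y_r^\sharp$, and $L^\sharp(z)$. The scattering problem reads $L^\sharp(k^2)u=f$.

Since $\Re\beta\ge0$ and $\Im\beta\ge0$, the trace inequality gives
\begin{equation}\label{eq:garding}
\Re a_z(u,u)\ge\tfrac12\|u\|_{X_0}^2-C\|u\|_{L^2}^2,\qquad
-\Im a_z(u,u)\ge\Im z\int_{\Omega_H} q|u|^2\dd x,
\end{equation}
and likewise for the perturbed structure. By the Lax--Milgram lemma, $R(z)=L(z)^{-1}$ and $R^\sharp(z)=L^\sharp(z)^{-1}$ exist for $\Im z>0$.

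\begin{remark}
The sign condition in~\cite{Lechl} is stated as $\Im\theta\ge0$. For the form $a_z$, which is the one used there, absorption corresponds to $\Im\theta\le0$. Indeed, if $|\xi|<k$, then the flat surface with $\theta=\i\beta(\xi,k^2)$ emits a plane wave without any source.
\end{remark}

Let $V$ be the space of periodic functions on $\Omega_H$ that belong locally to $X_0$, with the $H^1$-norm over $\Omega_H^\Lambda=\Omega_H\cap(W\times\R)$, and let $V^*$ be its antidual. We use the Bloch transform in the form
\[
\J u(\alpha)(x)=|\T|^{-1/2}\sum_{\ell\in\Lambda\Z^n}u(\tx+\ell,x_d)\,e^{-\i\alpha\cdot(\tx+\ell)},\qquad\alpha\in\R^n .
\]
It is an isomorphism from $X_r$ onto the space $\HH^r(V)$ of all $w\in H^r_\loc(\R^n;V)$ with $w(\alpha+j)=e^{-\i j\cdot\tx}w(\alpha)$ for $j\in\LL$; see~\cite[Section~6]{Lechl}. (For general $n$ and $\Gamma_D$, cut $u$ into pieces by a periodic partition of unity and apply Parseval's identity to the resulting Fourier series in $\alpha$.) By duality, $\J:Y_r\to\HH^r(V^*)$ is an isomorphism, with $\langle F,u\rangle=\int_\T\langle\J F,\J u\rangle\dd\alpha$. If $F$ has compact support, then $\J F$ is entire in $\alpha$.

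For $w\in V$ and $j\in\LL$ set
\[
c_jw=|W|^{-1/2}\int_Ww(\tx,H)e^{-\i j\cdot\tx}\dd\tx,\qquad\beta_j=\beta(\alpha+j,z).
\]
Then $c_j\J u(\alpha)=\hat u(\alpha+j)$ and $\J L(z)=A(\cdot,z)\J$, where $A(\alpha,z):V\to V^*$ is given by
\begin{multline*}
\langle A(\alpha,z)w,\psi\rangle=\int_{\Omega_H^\Lambda}\big[(\nabla w+\i\alpha w)\cdot(\nabla\bar\psi-\i\alpha\bar\psi)-zqw\bar\psi\big]\dd x\\
+\int_{\Gamma\cap(W\times\R)}\theta w\bar\psi\dd S-\i\sum_{j\in\LL}\beta_j\,c_jw\,\overline{c_j\psi}.
\end{multline*}
Here $\alpha$ is identified with $(\alpha,0)$. For real $\alpha$ and $\Im z\ge0$, the operator $A(\alpha,z)$ is continuous in $(\alpha,z)$, is Fredholm of index zero, and satisfies
\begin{equation}\label{eq:diss}
-\Im\langle A(\alpha,z)w,w\rangle\ge\Im z\int_{\Omega_H^\Lambda}q|w|^2\dd x+\sum_{j}\Re\beta_j\,|c_jw|^2 .
\end{equation}
In particular, it is invertible for $\Im z>0$. For $z>0$ we write $N(\alpha,z)=\ker A(\alpha,z)$, and we set
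\[
Z(k)=\{\alpha\in\R^n:N(\alpha,k^2)\ne\{0\}\}.
\]
This closed periodic set is also regarded as a subset of $\T$. The first hypothesis of~\cite{Lechl} says that $Z(k)=\emptyset$.

An order $j$ is \emph{propagating} at $(\alpha,z)$ if $|\alpha+j|^2<z$, and \emph{grazing} if $|\alpha+j|^2=z$. Let $I(\alpha,z)$ be the finite set of grazing orders. Given $\alpha_0\in\R^n$ and $z_0>0$, we split
\begin{equation}\label{eq:split}
A(\alpha,z)=B(\alpha,z)-\i\sum_{j\in I(\alpha_0,z_0)}\beta_jP_j,\qquad\langle P_jw,\psi\rangle=c_jw\,\overline{c_j\psi}.
\end{equation}
The family $B$ is holomorphic in a complex neighborhood of $(\alpha_0,z_0)$, and $-\Im\langle Bw,w\rangle\ge0$ for real $\alpha$ and $\Im z\ge0$.

\begin{lemma}\label{le:mult}
Let $|r|<1$.

(a) The maps $z\mapsto L(z)\in\mathcal L(X_r,Y_r)$ and $z\mapsto L^\sharp(z)\in\mathcal L(X^\sharp_r,Y^\sharp_r)$ are norm continuous for $\Re z>0$, $\Im z\ge0$.

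(b) On $U=\R^n\setminus Z(k)$, multiplication by $A(\cdot,k^2)^{-1}$ is continuous from $H^r_\loc(U;V^*)$ to $H^r_\loc(U;V)$.
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:split}, it suffices for $L$ to consider multiplication by $\beta_j$ near a point where $j$ is grazing. There $s=|\alpha+j|^2$ is a coordinate. The functions $s\mapsto\sqrt{z-s}$ depend continuously on $z$ in the supremum norm and are bounded in $W^{1,p}_\loc(\R)$ for each $p<2$. Hence they depend continuously on $z$ in $H^\rho_\loc(\R)$ for each $\rho<1$. For $\rho>1/2$ the space $H^\rho(\R)$ is an algebra, and
\[
H^\rho(\R^n)=L^2(\R^{n-1};H^\rho(\R))\cap H^\rho(\R^{n-1};L^2(\R)).
\]
So these functions are local multipliers of $H^\rho(\R^n)$, continuously in $z$. Duality and interpolation give the same for $|r|\le\rho$. The only nonlocal term of $L^\sharp$ is the same as that of $L$, so the claim for $L^\sharp$ follows.

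(b) Near $\alpha_0\in U$, the inverse of $B(\alpha,k^2)-\i\sum_jb_jP_j$ is holomorphic in $(\alpha,b)$ for small $b$. Split it into even and odd parts in each $b_j$. As $\beta_j^2$ is a polynomial in $\alpha$, it follows that $A^{-1}$ is a finite sum of analytic functions times products of the $\beta_j$.
\end{proof}

\section{Continuation across Rayleigh Anomalies}\label{se:cont}

We shall use the following standard reduction to finite dimensions. Let $M(p)$ be a holomorphic family of Fredholm operators between Hilbert spaces. Let $V_1$ be a closed complement of $\ker M(p_0)$ and $\Pi$ the orthogonal projection onto the range of $M(p_0)$. For $p$ near $p_0$, define on $\ker M(p_0)$
\[
E_+(p)=\mathrm{Id}-\big(\Pi M(p)|_{V_1}\big)^{-1}\Pi M(p),\qquad E(p)=(\mathrm{Id}-\Pi)M(p)E_+(p).
\]
Then $E$ is a holomorphic matrix, $E_+$ is injective, and
\begin{equation}\label{eq:grushin}
\ker M(p)=E_+(p)\ker E(p).
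\end{equation}
If $p$ ranges over a connected open subset of $\C$, it follows that $\dim\ker M(p)$ is constant off a discrete set. We call this constant the \emph{generic nullity} of $M$.

\begin{lemma}\label{le:cont}
Let $k>0$, let $F\in Y_0$ have compact support, and set
\[
S(\alpha)=\{(w,\lambda)\in V\times\C:A(\alpha,k^2)w=\lambda\,\J F(\alpha)\}.
\]
Assume that, for almost every $\alpha$, the functionals $c_j$ of all propagating orders vanish on $S(\alpha)$. Then, for almost every $\alpha$, all $c_j$ vanish on $S(\alpha)$.
\end{lemma}

\begin{proof}
Since $S(\alpha+j)$ arises from $S(\alpha)$ by multiplying $w$ by $e^{-\i j\cdot\tx}$, it suffices to treat $c_0$ on $\R^n$. The set of $\alpha$ for which $c_0$ does not vanish on $S(\alpha)$ is a Borel set, because nullities are upper semicontinuous. We can therefore argue along rays $\alpha=s\omega$, $s>0$. For almost every unit vector $\omega$, the assumption holds for almost every $s$, and all polynomials $p_j(s)=k^2-|s\omega+j|^2$ have only simple zeros. Fix such an $\omega$.

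The zeros of the $p_j$ divide $(0,\infty)$ into a locally finite family of intervals. On each of them, $S(s\omega)$ is the kernel of a holomorphic Fredholm family. On the first interval the order $0$ is propagating, so $c_0$ vanishes on $S(s\omega)$ for almost every $s$ there. We show that this property passes from the left of a zero $s_*$ to its right.

Let $m_1$ and $m_2$ be the generic dimensions of $S(s\omega)$ to the left and to the right of $s_*$. Divide the orders that are grazing at $s_*$ into the set $I_1$ of those that propagate on the left and the set $I_2$ of those that propagate on the right. For $j\in I_2$ we have $p_j(s)=(s-s_*)h_j(s)$ with $h_j(s_*)>0$. Put $s=s_*+\tau^2$, so that $\tau>0$ corresponds to the right and $\tau\in\i(0,\infty)$ to the left. On both sides, $\beta_j=\tau\sqrt{h_j(s)}$ for $j\in I_2$. The Fredholm family
\[
M(\tau)(w,\lambda)=\Big(B(s\omega,k^2)w-\i\sum_{j\in I_2}\tau\sqrt{h_j(s)}\,P_jw-\lambda\,\J F(s\omega),\ (c_jw)_{j\in I_1}\Big)
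\]
is holomorphic near $\tau=0$. Since $c_jw=0$ implies $P_jw=0$, its kernel on both sides is
\[
\{(w,\lambda)\in S(s\omega):c_jw=0\text{ for }j\in I_1\}.
\]
By assumption, this is all of $S(s\omega)$ for almost every $s$ on the left. So $M$ has generic nullity $m_1$, and evaluation on the right gives $m_1\le m_2$. Exchanging the two sides gives $m_2\le m_1$.

Now append the component $c_0w$ to $M$. Evaluation on the left shows that the generic nullity is still $m_1=m_2$. Hence, for generic $s$ on the right, $c_0$ vanishes on a subspace of $S(s\omega)$ of full dimension. This holds first near $s_*$ and then, by comparison of generic nullities, on the whole interval.
\end{proof}

We need three facts about the o-minimal structure $\R_{\mathrm{an}}$ of globally subanalytic sets, which we call \emph{definable}; see~\cite{DM}. Sets described by finitely many equations and inequalities between semialgebraic functions, analytic functions restricted to compact boxes, and their compositions are definable. A closed, locally definable subset of an analytic manifold has a locally finite stratification into analytic submanifolds. Finitely many definable subsets of $\R^m$ admit a common finite cylindrical decomposition into $C^1$ cells.

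Apply~\eqref{eq:grushin} to $B(\alpha,z)-\i\sum_jb_jP_j$ and substitute the semialgebraic functions $b_j=\beta_j$. This shows that, in a small box around any $(z_0,\alpha_0)\in(0,\infty)\times\R^n$, the sets
\begin{equation}\label{eq:Sigma}
\Sigma_{m,I}=\{(z,\alpha):\dim N(\alpha,z)=m,\ I(\alpha,z)=I\}
\end{equation}
are definable, and only finitely many of them are non-empty.

\begin{corollary}\label{co:Z}
For every $k>0$, the set $Z(k)$ has measure zero. There are closed sets $Z(k)=Z_{n-1}\supset\dots\supset Z_0\supset Z_{-1}=\emptyset$ such that $Z_i\setminus Z_{i-1}$ is empty or an analytic submanifold of dimension $i$.
\end{corollary}

\begin{proof}
By~\eqref{eq:diss}, Lemma~\ref{le:cont} applies with $F=0$. So for almost every $\alpha$, each $w\in N(\alpha,k^2)$ vanishes on $\Gamma_H$. Then $e^{\i\alpha\cdot\tx}w$, extended by zero, solves $\Delta u+k^2qu=0$ in the connected set $\Omega$. Unique continuation~\cite[Theorem~17.2.6]{Hor3} gives $w=0$. Thus $Z(k)$ is a closed, locally definable null set. Let $Z_i$ be the union of its strata of dimension at most $i$.
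\end{proof}

For a distribution $g$ on $\R^n$ with values in a Hilbert space, let $g^\vee(y)=(2\pi)^{-n/2}\int g(\alpha)e^{\i\alpha\cdot y}\dd\alpha$. We say that $(\alpha,y)$, $y\neq0$, lies outside $\WF(g)$ if
\[
\int_U\langle y'\rangle^{-1}\|(\phi g)^\vee(y')\|^2\dd y'<\infty
\]
for some $\phi\in C_0^\infty(\R^n)$ with $\phi(\alpha)\ne0$ and some open cone $U\ni y$. Up to the sign of $y$, this is the $H^{-1/2}$ wave front set. It transforms as a subset of the cotangent bundle, does not grow under multiplication by smooth functions, and is empty if and only if $g\in H^{-1/2}_\loc$; see~\cite[Section~8.2]{HorNL}.

\begin{lemma}\label{le:remov}
Let $k>0$ and let $g$ be a scalar distribution on $\R^n$.

(a) If $g\in H^{-1/2}_\loc$ and $g\ge0$ outside $Z(k)$, then $g\ge0$.

(b) If $g\in H^{-1}_\loc$ is supported in $Z(k)$, and $\WF(g)$ never contains both $(\alpha,y)$ and $(\alpha,-y)$, then $g=0$.
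\end{lemma}

\begin{proof}
Assume that the conclusion holds outside $Z_i$. We prove it near any point of $Z_i\setminus Z_{i-1}$, which suffices by descending induction. Choose local coordinates $(\alpha',s)$ with $s\in\R^{n-i}$ and $Z_i=\{s=0\}$. Let $\phi$ be a test function in this chart, and let $\eta\in C_0^\infty(\R;[0,1])$ equal one near zero.

(a) The functions $\phi\,\eta(s_1/\epsilon)$ have $L^2$-norm $O(\epsilon^{1/2})$ and $H^1$-norm $O(\epsilon^{-1/2})$. So they tend to zero weakly in $H^{1/2}$. For $\phi\ge0$ we obtain $g(\phi)=\lim_{\epsilon\to0} g\big(\phi\,(1-\eta(s_1/\epsilon))\big)\ge0$.

(b) If $n-i\ge2$, then $\phi\,\eta(s_1/\epsilon)\eta(s_2/\epsilon)$ tends to zero weakly in $H^1$, and $g(\phi)=0$ follows in the same way. If $n-i=1$, then $(\phi g)^\vee(y',\tau)$ is a polynomial in the variable $\tau$ dual to $s$. One of the two conormal directions lies outside $\WF(g)$. Hence, for some $\phi$ that does not vanish at the given point and for almost every $y'$, this polynomial is square integrable against $\langle\tau\rangle^{-1}\dd\tau$ on a half-line. So it is zero, and $\phi g=0$.
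\end{proof}

\section{Guided Modes and Exceptional Wave Numbers}\label{se:modes}

Let $z>0$ and $w\in N(\alpha,z)$. By~\eqref{eq:diss}, $c_jw=0$ for all propagating orders. We call $w$ a \emph{guided mode} if also $c_jw=0$ for all grazing orders. In that case the Rayleigh series extends $u=e^{\i\alpha\cdot\tx}w$ to a solution in $\Omega$ that decays exponentially in $x_d$. Its horizontal energy flux is
\[
\Phi(w)=\Im\int_{\Omega\cap(W\times\R)}\bar u\,\nabla_{\tx}u\dd x\in\R^n .
\]
Let $B$ be as in~\eqref{eq:split} with base point $(\alpha,z)$, and let $\partial_v=v\cdot\nabla_\alpha$. With $\kappa_j=(|\alpha+j|^2-z)^{1/2}$, an evanescent order contributes $\kappa_j|c_jw|^2$ to $\langle Bw,w\rangle$ and $|c_jw|^2/(2\kappa_j)$ to the integral of $|u|^2$ above $\Gamma_H$. Differentiating term by term, we find for every guided mode that
\begin{equation}\label{eq:flux}
\langle\partial_vB\,w,w\rangle=2\,v\cdot\Phi(w),\qquad
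\langle\partial_zB\,w,w\rangle=-\int_{\Omega\cap(W\times\R)}q|u|^2\dd x .
\end{equation}

\begin{definition}\label{de:reg}
A vector $v\in\R^n$ is \emph{admissible} at $\alpha\in Z(k)$ if $v\cdot(\alpha+j)>0$ for every $j\in I(\alpha,k^2)$ and $v\cdot\Phi(w)>0$ for every non-zero guided mode $w\in N(\alpha,k^2)$. The wave number $k$ is \emph{regular} if there is an admissible vector at every $\alpha\in Z(k)$, and \emph{exceptional} otherwise.
\end{definition}

These notions involve only the periodic structure and do not depend on $H$. The admissible vectors at $\alpha$ form an open convex cone, because $N(\alpha,k^2)$ has finite dimension. If $Z(k)=\emptyset$, then $k$ is regular.

\begin{theorem}\label{th:discrete}
The exceptional wave numbers have no accumulation point in $(0,\infty)$.
\end{theorem}

\begin{proof}
Fix $z_0>0$ and a closed fundamental parallelepiped $W^*$ of $\LL$. By compactness, there is an open interval $D\ni z_0$ such that the sets~\eqref{eq:Sigma} form a finite definable partition of $D\times W^*$. Refine it to a cylindrical decomposition into $C^1$ cells, with $z$ as the first coordinate. Each cell projects onto a point or an open interval of the $z$-axis. We show that $k$ is regular whenever $k^2\in D$ is not one of these finitely many points.

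Let $\alpha\in Z(k)\cap W^*$. The cell containing $(k^2,\alpha)$ projects onto an interval. It is built up from graphs of $C^1$ functions and bands between such graphs, so it contains a $C^1$ curve $z\mapsto(z,\alpha(z))$ through $(k^2,\alpha)$. We claim that $v=\alpha'(k^2)$ is admissible.

For $j\in I(\alpha,k^2)$ we have $|\alpha(z)+j|^2=z$ along the curve, so $2v\cdot(\alpha+j)=1$. Moreover, $A=B$ along the curve, and the nullity is constant there. In~\eqref{eq:grushin} for the family $B$, the matrix $E$ therefore vanishes along the curve. Thus every guided mode $w$ at $(\alpha,k^2)$ extends to a $C^1$ family $w(z)$ with $B(\alpha(z),z)w(z)=0$. Differentiation at $z=k^2$ gives
\begin{equation}\label{eq:diff}
(\partial_vB+\partial_zB)w+Bw'=0 .
\end{equation}
The non-negative quadratic form $-\Im\langle B\,\cdot,\cdot\rangle$ vanishes at $w$. The Cauchy--Schwarz inequality then gives $\langle B\psi,w\rangle=\overline{\langle Bw,\psi\rangle}=0$ for all $\psi\in V$. Pairing~\eqref{eq:diff} with $w$ and using~\eqref{eq:flux}, we obtain $2v\cdot\Phi(w)=\int q|u|^2\dd x$. This is positive for $w\ne0$.
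\end{proof}

The next lemma shows that an imaginary shift of $\alpha$ along an admissible vector acts like absorption, also at Rayleigh anomalies.

\begin{lemma}\label{le:shift}
Let $v$ be admissible at $\alpha_0\in Z(k)$. There are $\delta,C>0$ such that $A(\alpha-\i tv,z)$ is invertible, with
\[
\|A(\alpha-\i tv,z)^{-1}\|\le C/t,
\]
whenever $\alpha\in\R^n$, $|\alpha-\alpha_0|<\delta$, $\Im z\ge0$, $|z-k^2|<\delta$, and $0<t<\delta$. For fixed $z$, the inverse is holomorphic in the complex coordinate along $v$.
\end{lemma}

\begin{proof}
Let $I=I(\alpha_0,k^2)$. For $j\in I$ and small $\delta$, the shifted roots satisfy
\begin{equation}\label{eq:beta}
2\Re\beta_j\Im\beta_j=\Im\beta_j^2=\Im z+2t\,v\cdot(\alpha+j)\ge ct .
\end{equation}
So they lie in the open first quadrant and are holomorphic. By~\eqref{eq:split}, the shifted operator is close to $A(\alpha_0,k^2)$ in norm, and hence Fredholm of index zero. It remains to prove the lower bound $\|A(\alpha-\i tv,z)w\|\ge ct\|w\|$.

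If this fails for every $\delta$, there are $(\alpha_m,z_m,t_m)\to(\alpha_0,k^2,0)$ and unit vectors $w_m$ such that $A_m=A(\alpha_m-\i t_mv,z_m)$ satisfies $\|A_mw_m\|=o(t_m)$. As $A(\alpha_0,k^2)$ is Fredholm, we may assume that $w_m\to w\in N(\alpha_0,k^2)$ with $\|w\|=1$. Expand $B(\alpha-\i tv,z)=B(\alpha,z)-\i t\,\partial_vB(\alpha,z)+O(t^2)$ and recall that $-\Im\langle B(\alpha_m,z_m)w_m,w_m\rangle\ge0$. This gives
\[
o(1)=-\frac{\Im\langle A_mw_m,w_m\rangle}{t_m}\ge\Re\langle\partial_vB(\alpha_m,z_m)w_m,w_m\rangle+\sum_{j\in I}\frac{\Re\beta_j}{t_m}|c_jw_m|^2-Ct_m .
\]
For $j\in I$ we have $\beta_j\to0$, so $\Re\beta_j/t_m\to\infty$ by~\eqref{eq:beta}. Hence $c_jw=0$ for $j\in I$, and $w$ is a guided mode. Dropping the sum and using~\eqref{eq:flux}, we get $v\cdot\Phi(w)\le0$. This contradicts admissibility.
\end{proof}

\section{Periodic Surface Scattering}\label{se:per}

\begin{definition}\label{de:rc}
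Let $k$ be regular. A function $u$ that belongs to $X_\rho$ for some $\rho>-1$ is \emph{outgoing} if, for every $\alpha\in Z(k)$,
\[
(\alpha,y)\in\WF(\J u)\quad\Longrightarrow\quad v\cdot y\ge0\ \text{ for all $v$ admissible at $\alpha$.}
\]
\end{definition}

The variable $y$ is the horizontal position, and $(\phi\J u)^\vee$ describes the part of $u$ with quasiperiodicities in the support of $\phi$. The condition says that this part decays faster than a guided wave, in the mean square sense, outside the convex cone spanned by the fluxes $\Phi(w)$ and the grazing wave vectors $\alpha+j$. It is void if $Z(k)=\emptyset$. Outgoing functions form a vector space. Since the admissible vectors form a non-empty open set, an outgoing $u$ satisfies
\begin{equation}\label{eq:pointed}
\alpha\in Z(k),\ (\alpha,y)\in\WF(\J u)\quad\Longrightarrow\quad(\alpha,-y)\notin\WF(\J u).
\end{equation}

\begin{theorem}\label{th:per}
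Let $k$ be regular and $1/2<r<1$. As $z\to k^2$ with $\Im z>0$, the operators $R(z)$ converge in $\mathcal L(Y_r,X_{-r})$ to an operator $R_+$. For $F\in Y_r$, the function $R_+F$ is the only outgoing solution of $L(k^2)u=F$.
\end{theorem}

\begin{proof}
Write $G_z=A(\cdot,z)^{-1}$, so that $\J R(z)=G_z\J$. By compactness of $\T$, convergence follows if for each $\alpha_0$ we find $\phi\in C_0^\infty(\R^n)$ with $\phi\ge0$ and $\phi(\alpha_0)>0$ such that multiplication by $\phi G_z$ converges in $\mathcal L(H^r(\R^n;V^*),H^{-r}(\R^n;V))$. If $\alpha_0\notin Z(k)$, then $G_z$ converges uniformly near $\alpha_0$, and this is clear.

Let $\alpha_0\in Z(k)$, let $v$ be any admissible unit vector, and let $\phi$ be supported in the ball $|\alpha-\alpha_0|<\delta$ of Lemma~\ref{le:shift}. Use coordinates $\alpha=\alpha_0+\alpha'+sv$ with $\alpha'\perp v$. For $\Im z>0$ set
\[
K_z(\alpha',\tau)=\int_\R\phi(\alpha',s)\,G_z(\alpha',s)\,e^{\i s\tau}\dd s .
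\]

\textit{Bounds on the kernel.} Choose $\eta\in C_0^\infty(-\delta,\delta)$ equal to one near zero, and put
\[
\psi(\alpha',s,t)=(\partial_s-\i\partial_t)\big[\eta(t)(\phi-\i t\,\partial_s\phi)\big].
\]
Then $|\psi|\le Ct$. The operator $\partial_s-\i\partial_t$ annihilates holomorphic functions of $s-\i t$, and for $\Im z>0$ the function $G_z(\alpha',s-\i t)$ is continuous up to $t=0$. Integration by parts gives
\begin{equation}\label{eq:stokes}
K_z(\alpha',\tau)=-\i\int_0^\delta\!\!\int_\R\psi(\alpha',s,t)\,G_z(\alpha',s-\i t)\,e^{\i s\tau+t\tau}\dd s\dd t .
\end{equation}
By Lemma~\ref{le:shift}, $\psi G_z$ is bounded uniformly in $z$. We use~\eqref{eq:stokes} to define $K_{k^2}$. Then $K_z\to K_{k^2}$, uniformly in $\alpha'$ for each $\tau$, and
\begin{equation}\label{eq:Kneg}
\|K_z(\alpha',\tau)\|\le C\langle\tau\rangle^{-1}\qquad\text{for }\tau\le0 .
\end{equation}
To treat $\tau>0$, fix $\alpha'$ and $g\in V^*$, and let $h(s)=\overline{\langle g,G_z(\alpha',s)g\rangle}$. By~\eqref{eq:diss}, $\Im h\ge0$. Therefore $\gamma(\tau)=\int\phi\,h\,e^{\i s\tau}\dd s=\overline{\langle g,K_z(\alpha',\tau)g\rangle}$ satisfies
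\[
\big|\gamma(\tau)-\overline{\gamma(-\tau)}\big|=\Big|2\int\phi\,\Im h\;e^{\i s\tau}\dd s\Big|\le2\Im\gamma(0).
\]
Together with~\eqref{eq:Kneg}, this gives $|\gamma(\tau)|\le C\|g\|^2$. By polarization,
\begin{equation}\label{eq:Kpos}
\|K_z(\alpha',\tau)\|\le C\qquad\text{for all }\tau\in\R .
\end{equation}
This bound passes to the limit $z=k^2$.

\textit{Convergence.} After Fourier transformation in $s$, multiplication by $\phi G_z$ becomes convolution in $\tau$ with $K_z/(2\pi)$. For $g\in H^r(\R^n;V^*)$, let $p(\sigma)$ be the $L^2$-norm in $\alpha'$ of the transform of $g$ at $\sigma$. Then $\int\langle\sigma\rangle^{2r}p(\sigma)^2\dd\sigma\le\|g\|_{H^r}^2$. Since $\langle y\rangle^{-r}\le\langle y\cdot v\rangle^{-r}$, the Cauchy--Schwarz inequality bounds the squared norm of convolution with $K_z-K_{k^2}$, as a map from $H^r$ to $H^{-r}$, by
\[
\iint\langle\tau\rangle^{-2r}\sup_{\alpha'}\|(K_z-K_{k^2})(\alpha',\tau-\sigma)\|^2\,\langle\sigma\rangle^{-2r}\dd\sigma\dd\tau .
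\]
This tends to zero by~\eqref{eq:Kpos} and dominated convergence. So $R_+$ exists, and $L(k^2)R_+F=F$ by Lemma~\ref{le:mult}(a).

\textit{The radiation condition.} Let $g$ be $\J F$ times a cut-off that equals one on the support of $\phi$. For $\tau<0$, the $L^2$-norm of $(\phi\J R_+F)^\vee$ on the hyperplane $y\cdot v=\tau$ is, by~\eqref{eq:Kneg} and~\eqref{eq:Kpos}, at most
\[
C\int_{\sigma<\tau/2}p(\sigma)\dd\sigma+C\langle\tau\rangle^{-1}\int_{\sigma\ge\tau/2}p(\sigma)\dd\sigma\le C\langle\tau\rangle^{1/2-r}\|g\|_{H^r}.
\]
Hence
\[
\int_{y\cdot v<0}\langle y\rangle^{-1}\|(\phi\J R_+F)^\vee(y)\|^2\dd y\le C\|g\|_{H^r}^2\int\langle\tau\rangle^{-2r}\dd\tau<\infty .
\]
As $\alpha_0$ and $v$ were arbitrary, $R_+F$ is outgoing.

\textit{Uniqueness.} If $u$ is outgoing and $L(k^2)u=0$, then $\J u$ is supported in $Z(k)$ by Lemma~\ref{le:mult}(b). By~\eqref{eq:pointed} and Lemma~\ref{le:remov}(b), every scalar component of $\J u$ vanishes.
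\end{proof}

\section{Scattering from Locally Perturbed Periodic Surfaces}\label{se:pert}

Choose $\chi\in C_0^\infty(\{x_d<H\};[0,1])$ equal to one near the perturbation. Multiplication by $1-\chi$ maps the spaces of either structure into those of the other. We call $u\in X^\sharp_\rho$, $\rho>-1$, \emph{outgoing} if $(1-\chi)u$ is. This does not depend on $\chi$, since compactly supported functions have smooth Bloch transforms. Define
\[
\langle\CC u,\psi\rangle=\int(\bar\psi\,\nabla u-u\,\nabla\bar\psi)\cdot\nabla\chi\dd x .
\]
The functional $\CC u$ has compact support. By Rellich's theorem, $\CC$ is compact from $X^\sharp_\rho$ to $Y_r$ and to $Y^\sharp_r$, for all $\rho$ and $r$. Since $\chi$ vanishes on $\Gamma_H$, the equation $L^\sharp(z)u=f$ implies
\begin{equation}\label{eq:comm}
L(z)\big((1-\chi)u\big)=(1-\chi)f+\CC u,\qquad L^\sharp(z)(\chi u)=\chi f-\CC u .
\end{equation}

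\begin{theorem}\label{th:unique}
Let $k>0$ and $L^\sharp(k^2)u=0$. Assume that (i) $u\in X^\sharp_{-1/2}$, or that (ii) $k$ is regular and $u$ is outgoing. Then $u=0$.
\end{theorem}

\begin{proof}
Set $u_0=(1-\chi)u$, $F=\CC u$, and $w=\J u_0$. By~\eqref{eq:comm} and Lemma~\ref{le:mult}(b), outside $Z(k)$ the distribution $w$ is the continuous function $A(\cdot,k^2)^{-1}\J F$.

Let $\eta=2\chi-\chi^2\ge0$. The definition of $\CC$ and the imaginary part of $\langle L^\sharp(k^2)u,\eta u\rangle=0$ give
\begin{equation}\label{eq:local}
\Im\langle F,u_0\rangle=\int\nabla\eta\cdot\Im(\bar u\,\nabla u)\dd x=-\int_{\Gamma^\sharp}\eta\,\Im\theta^\sharp\,|u|^2\dd S\ge0 .
\end{equation}
We claim that
\begin{equation}\label{eq:energy}
\int_{\T\setminus Z(k)}\sum_j\Re\beta_j\,|c_jw(\alpha)|^2\dd\alpha\le-\Im\langle F,u_0\rangle .
\end{equation}
In case (i), consider the periodic distribution $g=-\Im\langle\J F,w\rangle\in H^{-1/2}(\T)$. By~\eqref{eq:diss}, it dominates the integrand in~\eqref{eq:energy} outside $Z(k)$. By Lemma~\ref{le:remov}(a), it is a non-negative measure. Its total mass is $-\Im\langle F,u_0\rangle$, which proves the claim.

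In case (ii), $u_0=R_+F$ by Theorem~\ref{th:per}. For $\Im z>0$, \eqref{eq:diss} gives
\[
\int_\T\sum_j\Re\beta_j\,|c_jA(\alpha,z)^{-1}\J F(\alpha)|^2\dd\alpha\le-\Im\langle F,R(z)F\rangle .
\]
Let $z\to k^2$. The integrand converges outside $Z(k)$, and Fatou's lemma gives~\eqref{eq:energy}.

By~\eqref{eq:local} and~\eqref{eq:energy}, $c_jw(\alpha)=0$ for almost every $\alpha\notin Z(k)$ and all propagating $j$. For $\alpha\notin Z(k)$, the space $S(\alpha)$ of Lemma~\ref{le:cont} is spanned by $(w(\alpha),1)$, and $Z(k)$ is a null set. That lemma therefore shows that $\hat u=c_0w$ vanishes outside $Z(k)$. The wave front set of $c_0w$ is empty in case (i) and satisfies~\eqref{eq:pointed} in case (ii). So $\hat u=0$ by Lemma~\ref{le:remov}(b). Consequently, $u$ extended by zero above $\Gamma_H$ solves $\Delta u+k^2q^\sharp u=0$ in $\Omega^\sharp$. Unique continuation gives $u=0$.
\end{proof}

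We can now state the main result.

\begin{theorem}\label{th:main}
Consider any periodic structure, any local perturbation of it, and $k>0$.

(a) For $r\ge-1/2$, the problem $L^\sharp(k^2)u=f$ has at most one solution in $X_r^\sharp$.

(b) Assume that $k$ does not belong to the discrete set of exceptional wave numbers of the periodic structure, and let $r>1/2$. For every $f\in Y^\sharp_r$, the problem $L^\sharp(k^2)u=f$ has exactly one outgoing solution $u=R^\sharp_+f$. Moreover,
\[
\|R^\sharp(z)-R^\sharp_+\|_{\mathcal L(Y_r^\sharp,X_{-r}^\sharp)}\to0\qquad\text{as }z\to k^2,\ \Im z>0 .
\]

(c) Let $|r|<1$. The operator $L^\sharp(k^2):X^\sharp_r\to Y^\sharp_r$ is an isomorphism if and only if $Z(k)=\emptyset$.
\end{theorem}

\begin{remark}
The same proofs apply to a periodic layer that is open on both sides, with $q=1$ for $|x_d|>H_0$. One replaces $\Gamma_H$ by the two planes $x_d=\pm H$, so that each $c_j$ takes values in $\C^2$. Part (a) then shows that the assumption of~\cite{Kirsch} that there are no bound states always holds for real, positive refractive indices.
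\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (a) and the uniqueness in (b) are Theorem~\ref{th:unique}. For the rest, let $|\rho|<1$. G{\aa}rding's inequality~\eqref{eq:garding} for $\chi u$ and the second identity in~\eqref{eq:comm} give
\[
\|u\|_{X^\sharp_\rho}\le C\big(\|(1-\chi)u\|_{X_\rho}+\|L^\sharp(k^2)u\|_{Y^\sharp_\rho}+\|\CC u\|_{Y_0^\sharp}+\|\chi u\|_{L^2}\big).
\]
The last two terms involve compact operators. Applying this estimate to differences yields the following principle.
\begin{itemize}
\item[$(*)$] Let $(u_m)$ be bounded in $X^\sharp_\rho$, and let $(R_m)$ converge in $\mathcal L(Y_r,X_\rho)$. If $L^\sharp(k^2)u_m$ converges in $Y^\sharp_\rho$ and $(1-\chi)u_m-R_m\CC u_m$ converges in $X_\rho$, then a subsequence of $(u_m)$ converges in $X_\rho^\sharp$.
\end{itemize}

(b) We may assume $r<1$. Let $z_m\to k^2$ with $\Im z_m>0$. We use $(*)$ with $\rho=-r$ and $R_m=R(z_m)$, which converges by Theorem~\ref{th:per}.

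Suppose that $f_m\to f$ in $Y_r^\sharp$ and that $u_m=R^\sharp(z_m)f_m$ is bounded in $X^\sharp_{-r}$. Then $L^\sharp(k^2)u_m\to f$ by Lemma~\ref{le:mult}(a). By~\eqref{eq:comm},
\[
(1-\chi)u_m-R(z_m)\CC u_m=R(z_m)(1-\chi)f_m\to R_+(1-\chi)f .
\]
So a subsequence converges to some $u$ with
\begin{equation}\label{eq:limit}
L^\sharp(k^2)u=f,\qquad(1-\chi)u=R_+\big((1-\chi)f+\CC u\big).
\end{equation}
In particular, $u$ is outgoing.

If the norms of $R^\sharp(z_m)$ were unbounded, then along a subsequence we could choose $f_m\to0$ with $\|u_m\|_{X^\sharp_{-r}}=1$. The limit would be a non-zero outgoing solution of the homogeneous problem, contrary to Theorem~\ref{th:unique}. So the norms are bounded. Taking $f_m=f$ now gives an outgoing solution $R_+^\sharp f$ that satisfies~\eqref{eq:limit}, and $R_+^\sharp$ is bounded.

To prove norm convergence, let $\|f_m\|_{Y^\sharp_r}\le1$ and $e_m=(R^\sharp(z_m)-R^\sharp_+)f_m$. This sequence is bounded, and
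\begin{align*}
L^\sharp(k^2)e_m&=\big(L^\sharp(k^2)-L^\sharp(z_m)\big)R^\sharp(z_m)f_m\to0,\\
(1-\chi)e_m-R(z_m)\CC e_m&=\big(R(z_m)-R_+\big)\big((1-\chi)f_m+\CC R^\sharp_+f_m\big)\to0 .
\end{align*}
By $(*)$, every subsequence has a further subsequence that converges to an outgoing solution of the homogeneous problem, that is, to zero. Hence $e_m\to0$.

(c) Let $Z(k)=\emptyset$. By Lemma~\ref{le:mult}, $L(k^2):X_r\to Y_r$ is an isomorphism for all $|r|<1$. Suppose that $\|u_m\|_{X_r^\sharp}=1$ and $L^\sharp(k^2)u_m\to0$. Then $(*)$, with $\rho=r$ and $R_m=L(k^2)^{-1}$, yields $u\ne0$ with $L^\sharp(k^2)u=0$. Since $(1-\chi)u=L(k^2)^{-1}\CC u\in X_0$, this contradicts (a). Thus $L^\sharp(k^2)$ is bounded below on $X_r^\sharp$ for every $|r|<1$. The form is unchanged when $(u,\psi)$ is replaced by $(\bar\psi,\bar u)$. So the adjoint is, up to complex conjugation, the same operator on $X^\sharp_{-r}$, and is bounded below as well. Hence $L^\sharp(k^2)$ is an isomorphism.

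Conversely, assume that $L^\sharp(k^2)$ is bounded below on $X_r^\sharp$. Let $u\in X_0$ have compact support and set $u_\ell=u(\tx-\ell,x_d)$ for $\ell\in\Lambda\Z^n$. For large $|\ell|$, this function vanishes near the support of $\chi$. Then $L^\sharp(k^2)u_\ell=(1-\chi)L(k^2)u_\ell$, and so $\|u_\ell\|_{X_r}\le C\|L(k^2)u_\ell\|_{Y_r}$. Translating back gives
\[
\|m_\ell u\|_{X_0}\le C\|m_\ell L(k^2)u\|_{Y_0},\qquad m_\ell=\langle\tx+\ell\rangle^r/\langle\ell\rangle^r .
\]
As $|\ell|\to\infty$, the functions $m_\ell$ tend to one locally in $C^1$, while $m_\ell\langle\tx\rangle^{-|r|}$ stays bounded in $W^{1,\infty}$. Since $L(k^2)u\in Y_{|r|}$, we obtain $\|u\|_{X_0}\le C\|L(k^2)u\|_{Y_0}$. By density this holds on $X_0$. Concentrating $\J u$ near a point $\alpha$ and using the continuity of $A$, we see that $A(\alpha,k^2)$ is injective. So $Z(k)=\emptyset$.
\end{proof}

If $\theta^\sharp$ is real, let $\mathsf H$ be the self-adjoint realization of $-(q^\sharp)^{-1}\Delta$ in $L^2(\Omega^\sharp,q^\sharp\dd x)$ with the given boundary conditions.

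\begin{corollary}
For real $\theta^\sharp$, the spectrum of $\mathsf H$ in $(0,\infty)$ is purely absolutely continuous.
\end{corollary}

\begin{proof}
Let $f\in L^2$ have bounded support, and choose $H$ above it. Below $\Gamma_H$ we have $(\mathsf H-z)^{-1}f=R^\sharp(z)(q^\sharp f)$. By Theorem~\ref{th:main}(b), $((\mathsf H-k^2-\i\delta)^{-1}f,f)$ has a finite limit as $\delta\downarrow0$ for every regular $k$. The singular part of the spectral measure of $f$ is carried by the set where the imaginary part of this expression tends to infinity. In $(0,\infty)$ that set is countable, so it remains to exclude eigenvalues.

Above $\Gamma_H$, the horizontal Fourier transform of an eigenfunction for $k^2$ is square integrable in $x_d$. Hence it vanishes for $|\xi|<k$ and is proportional to $e^{\i\beta(\xi,k^2)x_d}$ for $|\xi|>k$. So the eigenfunction solves $L^\sharp(k^2)u=0$ in $X_0^\sharp$, and it vanishes by Theorem~\ref{th:main}(a).
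\end{proof}

We close by showing that the restrictions in Theorem~\ref{th:main} are needed. In both examples, $\Omega=\{x_d>0\}$, $q=1$, and $\Gamma_D=\emptyset$.

\begin{example}
Let $\mathcal F$ be the Fourier transform on $\Gamma$. For constant $\theta$ and a boundary source $f$, the problem reads $(\theta-\i\beta)\mathcal Fu=\mathcal Ff$.

(a) Let $\theta=-1$. The function $e^{-x_d}\int_{|\xi|^2=k^2+1}e^{\i\xi\cdot\tx}\dd S(\xi)$ solves the homogeneous problem and belongs to $X_r$ for every $r<-1/2$. So the range in Theorem~\ref{th:main}(a) is optimal. Further, let $f\in C_0^\infty(\Gamma)$ satisfy $\mathcal Ff(\xi_0)\neq0$ for some $\xi_0$ with $|\xi_0|^2=k^2+1$. Near $\xi_0$, the transform of the limiting solution is a non-vanishing smooth multiple of $(|\xi|^2-k^2-1-\i0)^{-1}$. This is not in $H^{-1/2}_\loc$, so part (b) fails for $r=1/2$.

(b) Let $\theta=1$, so that $Z(k)=\emptyset$. Choose $f\ne0$ such that $\mathcal Ff$ is smooth with compact support disjoint from all spheres $|\xi+j|=k$, and let $u^0$ be the solution. Fix $\xi_0$ with $|\xi_0|=k$. Since $u^0|_\Gamma$ is analytic and non-zero, there is a real $b\in C_0^\infty(\Gamma)$, supported in one period, with $\mathcal F(bu^0)(\xi_0)\ne0$. For $\theta^\sharp=1+\epsilon b$, the solution satisfies
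\[
\mathcal Fu=\frac{\mathcal Ff-\epsilon\,\mathcal F(bu)}{1-\i\beta}.
\]
The numerator is smooth. For small $\epsilon\neq0$ it does not vanish at $\xi_0$, because $u\to u^0$ in $X_0$ as $\epsilon\to0$. As $\nabla_\xi\beta$ is not square integrable near $\xi_0$, we get $u\notin X_1^\sharp$. So Theorem~\ref{th:main}(c) does not extend to $r=1$. This also shows that the $H^1_1$-decay asserted in part (b) of the last theorem of~\cite{Lechl}, for data whose Bloch transform vanishes near the Rayleigh anomalies, can fail for arbitrarily small perturbations.
\end{example}

\begin{example}\label{ex:saddle}
Let $n=2$ and $\theta=\theta^\sharp=-1+\epsilon\cos(2\pi x_1)$. The Bloch transform in $x_1$ and the Fourier transform in $x_2$ decompose $\mathsf H$ into the operators $h(\alpha_1)+\xi_2^2$, where $h(\alpha_1)$ is the quasiperiodic Robin Laplacian on the half-strip $(0,1)\times(0,\infty)$. For $\epsilon=0$, the operator $h(\pi)$ has the isolated double eigenvalue $\pi^2-1$, with eigenfunctions $\sqrt2\,e^{\pm\i\pi x_1-x_3}$. By analytic perturbation theory, the two nearby eigenvalues of $h(\pi+s)$ are those of an analytic Hermitian matrix
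\[
\begin{pmatrix}\pi^2-1+2\pi s&\epsilon\\ \epsilon&\pi^2-1-2\pi s\end{pmatrix}+O(s^2+\epsilon^2).
\]
They are even in $s$, by complex conjugation. For fixed small $\epsilon>0$, the lower eigenvalue $\mu(s)$ is therefore simple and analytic near $s=0$, with $\mu(0)>0$, $\mu'(0)=0$, and $\mu''(0)=-4\pi^2/\epsilon+O(1)<0$.

Set $k^2=\mu(0)$. The band $\mu(s)+\xi_2^2$ has a non-degenerate saddle at the level $k^2$. Choose a compactly supported $f\in L^2(\Omega)$ whose transform at $(s,\xi_2)=(0,0)$ is not orthogonal to the corresponding eigenfunction. All other spectral contributions to the imaginary part below are non-negative, so
\[
\Im\big((\mathsf H-k^2-\i\delta)^{-1}f,f\big)\ge c\iint_{|s|,|\xi_2|<c}\frac{\delta\dd s\dd\xi_2}{(\mu(s)+\xi_2^2-k^2)^2+\delta^2}\ge c\log\frac1\delta
\]
for small $\delta>0$. At this wave number, the solutions with absorption are unbounded even on compact sets. The exceptional set in Theorem~\ref{th:main}(b) therefore cannot be omitted.
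\end{example}

\end{document}
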